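\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ipr}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title{Degrees in Steiner Minimal Trees in $\ell_p^d$:\\
a short proof and exact values for $p\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Swanepoel (1999) bounded the degrees in Steiner Minimal Trees in $\ell_p^d$,
$1<p<\infty$, independently of $d$. For $p\geq2$ his bounds range from $3$ to
$7$ and depend on the best constants in Khinchin's inequality. We replace this
tool by an inequality for five real numbers, which follows from the triangle
inequality. The resulting proof is simpler and gives the exact answer: for
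$d\geq3$ the largest degree is $3$ if $2\leq p<\log3/\log(3/2)$, and $4$ for all
larger $p$. We also reprove his estimates for $1<p<2$, and add an upper bound
linear in $p/(p-1)$.
\end{abstract}

\section{Introduction}
Let $X$ be a \emph{Minkowski space}, that is, a real normed space of finite
dimension, and let $S\subset X$ be finite. Consider all finite trees whose points
lie in $X$ and include $S$. One of least total edge length is a \emph{Steiner
Minimal Tree (SMT)} of $S$. Its points in $S$ are called \emph{vertices}, and the
others \emph{Steiner points}. We write $v(X)$ and $s(X)$ for the largest degree
that a vertex, respectively a Steiner point, can have in an SMT in $X$. An SMT
remains minimal when one of its Steiner points is added to $S$, so
$s(X)\leq v(X)$. Throughout,
\[
1<p<\infty,\qquad q=\frac{p}{p-1},\qquad
p_0=\frac{\log3}{\log3-\log2}\approx2.70951 .
\]

Minimal spanning trees in $\ell_p^d$ can have degrees exponential in $d$
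\cite{RS}. Building on work of Lawlor and Morgan \cite{LM}, Swanepoel \cite{Sw}
showed that SMTs behave quite differently. For $d\geq3$ he proved that
$s(\ell_p^d)=v(\ell_p^d)=3$ if $2\leq p<p_0$, and that
\[
4\leq s(\ell_p^d)\leq v(\ell_p^d)\leq7\qquad\text{if }p\geq p_0,
\]
where $7$ may be lowered to $4$, $5$ and $6$ for $p$ below approximately
$3.40942$, $4.81884$ and $10.3818$, respectively. For $p<2$ he obtained the upper
bound $\min(d+1,2^q)$ and, for large $d$, a lower bound linear in $q$. His bounds
$5$, $6$ and $7$ rest on the best constants in Khinchin's inequality, due to
Szarek \cite{Sz} and Haagerup \cite{Ha}. The same estimates are quoted in
\cite{Sw2}, and we know of no other proof of them.

In Section~\ref{lp} we show that $v(\ell_p^d)\leq4$ for every $p\geq2$. One
argument thus replaces the four separate upper bounds for $p\geq p_0$, and no
sharp moment inequality is needed. The new step is Lemma~\ref{five}, on sums of
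five real numbers. We pass from $\R$ to $\ell_q^d$ by averaging, using the
classical embedding of $\ell_q^d$ into $L_1$ by L\'evy's stable laws
\cite{Le,Bo}. This is a standard way to obtain norm inequalities such as
Hlawka's; see \cite{Wi}.

Theorems~\ref{large} and~\ref{small} together contain all the estimates for
$\ell_p^d$ in \cite{Sw}, and we prove everything they depend on.
Section~\ref{local} recalls the reduction to unit vectors in the dual space, with
the proofs of \cite{LM,Sw} in condensed form. Section~\ref{smooth} derives the
bound $d+1$ directly from strict convexity, where \cite{Sw} uses a diagonally
dominant matrix. The examples for the lower bounds, and the short arguments for
the upper bounds $3$ and $2^q$, are Swanepoel's.

Finally, Theorem~\ref{linear} settles the order of growth as $p\to1$, which was
left open in \cite{Sw}. It is not needed for the other results.

\section{Reduction to the dual space}\label{local}
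A Minkowski space $X$ is \emph{smooth} if its norm is differentiable away from
$0$. The derivative at any $a\neq0$ is then a unit vector of the dual $X^*$.
Moreover $X^*$ is \emph{strictly convex}: no unit vector is the midpoint of two
distinct points of the unit ball. The space $\ell_p^d$ is smooth, and its dual is
$\ell_q^d$.

Given vectors or numbers $x_1,\dots,x_m$, we write $x_J=\sum_{i\in J}x_i$. A
family of \emph{unit} vectors is \emph{collapsing} if $\norm{x_J}\leq1$ for all
$J\subseteq\{1,\dots,m\}$, and \emph{balanced} if $x_1+\dots+x_m=0$. Subfamilies
of collapsing families are collapsing. For a collapsing family in $X^*$, choose
unit vectors $a_i\in X$ with $\ipr{x_i}{a_i}=1$. Since
$\ipr{x_i+x_j}{a_i}\leq1$, we have
\begin{equation}\label{obtuse}
\ipr{x_j}{a_i}\leq0\qquad\text{for }j\neq i.
\end{equation}

\begin{theorem}[\cite{LM,Sw}]\label{dual}
Let $X$ be a smooth Minkowski space.
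\begin{enumerate}
\item[(a)] If an SMT in $X$ has a point of degree $m$, then $X^*$ contains a
collapsing family of $m$ vectors.
\item[(b)] If $X^*$ contains a balanced collapsing family of $m\geq3$ vectors,
then $s(X)\geq m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Translate the point to $0$, and let $x_i$ be the derivative of the norm at
its $i$th neighbour. Fix $J$ and a unit vector $e$. For small $t>0$, reattach the
neighbours indexed by $J$ to the new point $te$, and join $te$ to $0$. The length
changes by $t-t\ipr{x_J}{e}+o(t)$, which cannot be negative. So
$\ipr{x_J}{e}\leq1$ for all unit $e$.

(b) The points $a_i$ in \eqref{obtuse} are distinct. Take any tree containing
them, and direct its edges away from one of its points $r$. For an edge $(y,z)$
let $J(y,z)$ be the set of those $i$ for which the path from $r$ to $a_i$ uses
this edge. As the family is balanced and collapsing,
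\[
m=\sum_i\ipr{x_i}{a_i-r}=\sum_{(y,z)}\ipr{x_{J(y,z)}}{z-y}
\leq\sum_{(y,z)}\norm{z-y}.
\]
Hence the star joining $0$ to the $a_i$, which has length $m$, is an SMT of
$\{a_1,\dots,a_m\}$.
\end{proof}

\section{An upper bound for smooth spaces}\label{smooth}

\begin{theorem}[\cite{Sw}]\label{dim}
If $X$ is smooth and $d$-dimensional, then $v(X)\leq d+1$.
\end{theorem}

\begin{proof}
We claim that a linearly dependent collapsing family $x_1,\dots,x_m$ in $X^*$ is
balanced. After renumbering, $x_1=\sum_{i\geq2}\lambda_ix_i$ with all
$\abs{\lambda_i}\leq1$. With $\lambda^\pm=\max(\pm\lambda,0)$, put
\[
y=x_1+\sum_{i\geq2}\lambda_i^+x_i,\qquad z=\sum_{i\geq2}\lambda_i^-x_i,\qquad
\sigma=\sum_{i\geq1}x_i .
\]
A combination of the $x_i$ with coefficients in $[0,1]$ is a convex combination
of the $x_J$. So $y$, $-z$, $y-\sigma$ and $\sigma-z$ lie in the unit ball. The
unit vector $x_1$ is the midpoint of the first two and also of the last two.
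Strict convexity gives $y=x_1=y-\sigma$, proving the claim.

In a collapsing family of $d+2$ vectors, both the whole family and its first
$d+1$ members would therefore be balanced, forcing $x_{d+2}=0$. Now apply
Theorem~\ref{dual}(a).
\end{proof}

\section{Bounds for $\ell_p^d$}\label{lp}
Let $\mathcal J$ consist of the twenty subsets of $\{1,\dots,5\}$ that have two or
three elements. For $t_1,\dots,t_5\in\R$ define
\[
G(t_1,\dots,t_5)=\sum_{J\in\mathcal J}\abs{t_J}-4\sum_{i=1}^5\abs{t_i}.
\]

\begin{lemma}\label{five}
We have $G\geq0$. If $t_1,\dots,t_4$ are all $\geq0$ or all $\leq0$, then
$G\geq\abs{t_5}$.
\end{lemma}

\begin{proof}
We are free to permute the $t_i$ and to change all their signs. Suppose first
that $t_1,\dots,t_4\geq0$, with sum $A$. The $t_J$ with $5\notin J$ add up to
$6A$, and the others to $4A+10t_5$. Hence
\[
\sum_{J\in\mathcal J}\abs{t_J}\geq6A+\tfrac12\abs{4A+10t_5}\geq4A+5\abs{t_5}.
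\]

In the only remaining case $t_1,t_2,t_3>0>t_4,t_5$. Put $A=t_1+t_2+t_3$ and
$B=-t_4-t_5$. The $t_J$ for which $J$ contains at least two of $1,2,3$ add up to
$7A-3B$, and the others to $3A-7B$. Hence
\[
\sum_{J\in\mathcal J}\abs{t_J}\geq(7A-3B)-(3A-7B)=4(A+B).\qedhere
\]
\end{proof}

The next lemma is classical \cite{Le,Bo}. We recall its proof, which needs only
basic facts about characteristic functions.

\begin{lemma}\label{levy}
For $1<q\leq2$ there is a continuous $w\colon\R^d\to[0,\infty)$ with $w(0)>0$
such that
\[
\norm{x}_q=\int_{\R^d}\abs{\ipr{x}{a}}\,w(a)\,da\qquad\text{for all }x\in\R^d.
\]
\end{lemma}

\begin{proof}
The function $e^{-\abs{t}^q}$ is a characteristic function. For $q=2$ it is that
of a Gaussian. For $q<2$, the characteristic function $\varphi$ of the density
$\frac q2\abs{y}^{-1-q}$ on $\abs{y}\geq1$ satisfies
\[
1-\varphi(t)=q\abs{t}^q\int_{\abs{t}}^\infty\frac{1-\cos u}{u^{1+q}}\,du
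\sim c\abs{t}^q\qquad(t\to0)
\]
with $c>0$. So $\varphi((cn)^{-1/q}t)^n\to e^{-\abs{t}^q}$, and the continuity
theorem applies.

By Fourier inversion, the corresponding law has a continuous density that is
positive at $0$. Let $\theta\in\R^d$ have independent coordinates with this law.
From $\abs{y}=\frac2\pi\int_0^\infty(1-\cos ty)\,t^{-2}\,dt$ we get
\[
\E\abs{\ipr{x}{\theta}}
=\frac2\pi\int_0^\infty\bigl(1-e^{-t^q\norm{x}_q^q}\bigr)\frac{dt}{t^2}
=C\norm{x}_q,
\]
where $0<C<\infty$ because $q>1$. Let $w$ be the density of $\theta$ divided by
$C$.
\end{proof}

\begin{theorem}\label{large}
Let $2\leq p<\infty$ and $d\geq3$. Then
\[
s(\ell_p^d)=v(\ell_p^d)=
\begin{cases}3&\text{if }p<p_0,\\ 4&\text{if }p\geq p_0.\end{cases}
\]
\end{theorem}

\begin{proof}
Here $1<q\leq2$, and $p\geq p_0$ is equivalent to $2^q\leq3$. By
Theorem~\ref{dual} it suffices to study collapsing families in $\ell_q^d$.

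\emph{There is no collapsing family of five vectors.} Given one, put
\[
F(a)=G(\ipr{x_1}{a},\dots,\ipr{x_5}{a}).
\]
This function is continuous and positively homogeneous. By Lemma~\ref{five} and
\eqref{obtuse}, $F\geq0$ and $F(a_5)\geq1$. So $Fw$ is positive at small positive
multiples of $a_5$, and Lemma~\ref{levy} gives the contradiction
\[
0<\int_{\R^d}Fw=\sum_{J\in\mathcal J}\norm{x_J}_q-4\sum_{i=1}^5\norm{x_i}_q
\leq20-20.
\]

\emph{A collapsing family of four vectors forces $2^q\leq3$.} As in \cite{Sw},
put $\tilde\alpha=\abs{\alpha}^{q/2}\sgn\alpha$. Then
$\abs{\alpha+\beta}^{q/2}\geq2^{q/2-1}\abs{\tilde\alpha+\tilde\beta}$, by
concavity of $t^{q/2}$ if $\alpha\beta\geq0$ and by its subadditivity otherwise.
Applying this map to each coordinate turns the $x_i$ into euclidean unit vectors
$\tilde x_i$, and
\[
6\geq\sum_{i<j}\norm{x_i+x_j}_q^q
\geq2^{q-2}\sum_{i<j}\norm{\tilde x_i+\tilde x_j}_2^2
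=2^{q-2}\bigl(8+\norm{\tilde x_1+\dots+\tilde x_4}_2^2\bigr)\geq2^{q+1}.
\]

\emph{Both bounds are attained by balanced families.} The three cyclic shifts of
$2^{-1/q}(1,-1,0)$ are balanced, hence collapsing. The four vectors
$3^{-1/q}(\pm1,\pm1,\pm1)$ with an even number of minus signs are balanced, and
any two have a sum of norm $2\cdot3^{-1/q}$. So they are collapsing when
$2^q\leq3$.
\end{proof}

The first step has no room to spare. The rows of the $5\times30$ matrix whose
columns are the permutations of $\frac1{24}(1,1,-1,-1,0)$ form a collapsing
family in $\ell_1^{30}$.

We turn to $p<2$. For $q>2$ let $f(q)$ be the largest integer $n$ such that
\begin{equation}\label{fdef}
2(n-2)^q+(n-2)2^q\leq(n-1)^q+n-1 .
\end{equation}
This inequality holds for $n=3$ and fails for large $n$.

\begin{theorem}[\cite{Sw}]\label{small}
Let $1<p<2$ and $d\geq3$. Then
\[
\min(d,f(q))\leq s(\ell_p^d)\leq v(\ell_p^d)\leq\min(d+1,2^q).
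\]
Here $f(q)\geq3$ always, $f(q)\geq4$ for $q\geq3.21067$, $f(q)\geq5$ for
$q\geq3.40093$, and $f(q)\geq\lceil q/\log2\rceil$ for $q\geq3.69247$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} The bound $d+1$ is Theorem~\ref{dim}. Let $x_1,\dots,x_m$ be
collapsing in $\ell_q^d$, with coordinates $x_{i,k}$. Any signed sum of the $x_i$
has norm at most $2$. Averaging over independent random signs $\epsilon_i$ and
using Jensen's inequality and $q>2$, we find
\[
2^q\geq\sum_k\E\Bigl|\sum_i\epsilon_ix_{i,k}\Bigr|^q
\geq\sum_k\Bigl(\sum_ix_{i,k}^2\Bigr)^{q/2}\geq\sum_{k,i}\abs{x_{i,k}}^q=m.
\]

\emph{Lower bound.} Put $N=f(q)$ and $n=\min(d,N)$. The $n$ vectors
$ne_i-(e_1+\dots+e_n)$, $1\leq i\leq n$, add up to $0$. The norm of the sum of
any $k$ of them has $q$th power $n^{q+1}h(k/n)$, where
\[
h(t)=t(1-t)^q+(1-t)t^q=h(1-t).
\]
So Theorem~\ref{dual}(b) applies to the normalized vectors once we know that
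$h(k/n)\leq h(1/n)$ for $2\leq k\leq n/2$. We may assume that $n\geq4$.

With $y=(1-t)/t$ we have $t^{-q}h'(t)=y^q-qy^{q-1}+qy-1$. By Descartes' rule of
signs, which is valid for real exponents, $h'$ has at most three zeros in
$(0,1)$. By symmetry at most one lies in $(0,\frac12)$. As $h'(0)=1$, there is a
$t_0\leq\frac12$ such that $h$ increases strictly on $[0,t_0]$ and decreases on
$[t_0,\frac12]$. Now \eqref{fdef} for $N$ says that $h(2/N)\leq h(1/N)$. Thus
$t_0<2/N\leq k/n$, and so $h(k/n)\leq h(2/N)\leq h(1/N)$. Since $1/n$ lies between
$1/N$ and $k/n$, it follows that
\[
h(1/n)\geq\min\{h(1/N),h(k/n)\}=h(k/n).
\]

\emph{Values of $f$.} For $n=r+1\geq4$, inequality \eqref{fdef} reads
\[
D_r(q):=r^q-2(r-1)^q-(r-1)2^q+r\geq0 .
\]
By the same rule, applied in the variable $e^q$, $D_r$ has at most two real
zeros. Since $D_r(0)=0$, $D_r(1)<0$ and $D_r(q)\to\infty$ as $q\to\infty$, once
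$D_r$ is positive at some $q>1$ it stays positive. Direct evaluation shows that
$D_3(3.21067)$, $D_4(3.40093)$ and $D_5(3.69247)$ are positive.

It remains to treat $r=\lceil q/\log2\rceil-1\geq6$, when $q>r\log2>4.1$. We have
$2^{-x}\leq1-\frac23x$ on $[0,\frac1{12}]$, by convexity and a check at the
endpoints. Also $(r/2)^{4.1}\geq3r(r-1)$, since this holds at $r=6$ and the ratio
of the two sides increases. Together with $\log(1-\frac1r)\leq-\frac1r-\frac1{2r^2}$,
these facts give
\[
2\Bigl(1-\frac1r\Bigr)^q\leq2^{-1/(2r)}\leq1-\frac1{3r}
\qquad\text{and}\qquad(r-1)\Bigl(\frac2r\Bigr)^q\leq\frac1{3r}.
\]
Adding and multiplying by $r^q$, we obtain $D_r(q)>0$.
\end{proof}

The last theorem shows that the lower bound has the correct order of growth
in~$q$.

\begin{theorem}\label{linear}
If $1<p\leq3/2$, then $v(\ell_p^d)\leq2q+1$.
\end{theorem}

\begin{proof}
Let $\phi(t)=\abs{t}^q$, where now $q\geq3$. We use the inequality
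\[
\phi(\alpha+\beta)\geq\phi(\alpha)+\phi(\beta)+\phi'(\alpha)\beta
+\phi'(\beta)\alpha,
\]
known from work on the Brezis--Lieb lemma \cite{AT,ST}. To verify it, note that
the difference of the two sides is
\[
q(q-1)\int_0^\alpha\!\!\int_0^\beta
\bigl(\abs{y+z}^{q-2}-\abs{y}^{q-2}-\abs{z}^{q-2}\bigr)\,dz\,dy .
\]
As $q-2\geq1$, the integrand is $\geq0$ if $\alpha\beta>0$ and $\leq0$ if
$\alpha\beta<0$, so the oriented integral is non-negative.

Let $x_1,\dots,x_m$ be collapsing in $\ell_q^d$. The vector $a_i$ with
coordinates $\phi'(x_{i,k})/q$ is a unit vector of $\ell_p^d$. Summing the
inequality over the coordinates gives
\[
1\geq\norm{x_i+x_j}_q^q\geq2+q\ipr{x_j}{a_i}+q\ipr{x_i}{a_j}\qquad(i\neq j).
\]
Summing this over all pairs, we conclude that
\[
\binom m2\leq-q\sum_i\Bigl\langle\sum_{j\neq i}x_j,a_i\Bigr\rangle\leq qm.
\qedhere
\]
\end{proof}

\end{document}
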